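\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dist}{\mathrm{dist}}
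\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Bounded and equidistributed orbits]{Simultaneously bounded and equidistributed orbits for non-commuting flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an irreducible non-uniform lattice in a semisimple Lie group $G$. Take two countable families of unbounded one-parameter subsemigroups of $G$, the first $\Ad$-diagonalizable and the second arbitrary. We prove that the points of $G/\Gamma$ whose orbits are bounded for the first family and equidistributed for the second form a thick set, unless a member of one family stays within bounded distance of a member of the other. In that case there are no such points. Nothing is required to commute. For one regular diagonal flow on $\SL_3(\RR)/\SL_3(\ZZ)$ and dense orbits of other diagonal flows, full Hausdorff dimension was proved by Kleinbock and Wu.
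\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bounded versus equidistributed orbits}
Throughout, $G$ is a connected semisimple Lie group of dimension $d$ with finite center and no compact factors, $\Gamma$ is an irreducible non-uniform lattice, and $m$ is the Haar probability measure on $X=G/\Gamma$. By a \textsl{ray} we mean an unbounded semigroup $F^+=\{g_t=\exp(tY):t\ge0\}\subset G$. Let $B(F^+)$ be the set of $x\in X$ for which $F^+x$ is bounded. Let $Eq(F^+)$ be the set of $x$ with
$$\frac1T\int_0^T\phi(g_tx)\,dt\to\int\phi\,dm\quad\text{as }T\to\infty,\text{ for all }\phi\in C_c(X).$$
Such orbits are in particular dense. A set is \textsl{thick} if it has Hausdorff dimension $d$ inside every nonempty open subset of $X$. The ray is \textsl{$\Ad$-diagonalizable} if $\ad\,Y$ is diagonalizable over $\mathbb C$, and \textsl{quasi-unipotent} if the spectrum of $\ad\,Y$ is purely imaginary.

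Each kind of behavior is well understood by itself. The sets $Eq(F^+)$ have full measure. For $\Ad$-diagonalizable rays the null sets $B(F^+)$ are thick by Kleinbock and Margulis \cite{KM96}. Wu \cite{Wu26} recently proved the conjecture of An, Guan and Kleinbock \cite{AGK15} that they are hyperplane absolute winning, so their countable intersections are thick as well.

None of this says whether $B(F^+)$ meets $Eq(E^+)$ for a second ray $E^+$. Mixed questions of this kind go back to Schmidt's work on normal numbers \cite{S60}. On compact spaces they were studied by Bergelson, Einsiedler and Tseng \cite{BET15} for commuting maps, and by Einsiedler and Maier \cite{EM} for non-commuting toral automorphisms. The closest earlier work is that of Kleinbock and Wu \cite{KW25}. They obtained thickness for certain rays lying in opposite Weyl chambers of one Cartan subgroup. Their main result \cite[Theorem 1.2]{KW25} concerns $\SL_3(\RR)/\SL_3(\ZZ)$: if $F_1$ is a regular diagonal one-parameter subgroup, then the points with a bounded $F_1$-orbit and dense orbits under countably many given diagonal rays outside $F_1$ form a set of full Hausdorff dimension. The proof uses measure rigidity of the diagonal group, so it needs the flows to commute.

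To state our results, write $\|g\|$ for the operator norm of $\Ad(g)$. Call two rays $\{h_t\}$ and $\{g_t\}$ \textsl{asymptotic} if $\|h_tg_{\gamma t}^{-1}\|$ is bounded on $t\ge0$ for some $\gamma>0$. Call them \textsl{parallel} if it grows at most polynomially for some $\gamma>0$. Both are equivalence relations. Asymptotic rays have the same bounded orbits, so one of them cannot equidistribute a point that the other keeps bounded. We show that this is the only obstruction.

\begin{theorem}\label{T:main}
Let $\{F_i^+\}$ be a countable family of $\Ad$-diagonalizable rays, or a finite family of arbitrary non-quasi-unipotent rays. Let $\{E_j^+\}$ be any countable family of rays. Then the set
$$\bigcap_iB(F_i^+)\cap\bigcap_jEq(E_j^+)$$
is empty if some $E_j^+$ is asymptotic to some $F_i^+$, and is thick in $X$ otherwise.
\end{theorem}

We deduce this from the existence of a measure that does not depend on the rays $E_j^+$.

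\begin{theorem}\label{T:measure}
Let $F_1^+,F_2^+,\dots$ be a finite or infinite sequence of pairwise non-asymptotic, non-quasi-unipotent rays. Let $\Omega\subset X$ be open and nonempty, $\eps>0$ and $q\in\NN$. Then there is a probability measure $\nu$ with compact support in $\Omega$ such that:
\begin{enumerate}
\item[\rm(a)] balls of radius $r$ have $\nu$-measure $O(r^{d-\eps})$;
\item[\rm(b)] $F_i^+\,\mathrm{supp}(\nu)$ is bounded for every $i$;
\item[\rm(c)] $\nu\big(Eq(E^+)\big)=1$ for every ray $E^+$ that is asymptotic to none of the $F_i^+$ and parallel to at most $q$ of them;
\item[\rm(d)] for every maximal $\RR$-split torus $A\subset G$, $\nu$-almost every point lies in $Eq(E^+)$ simultaneously for all rays $E^+\subset A$ that are parallel to none of the $F_i^+$.
\end{enumerate}
\end{theorem}

To obtain Theorem \ref{T:main}, keep one $F_i^+$ from each asymptotic class. For a finite family let $q$ be its size. For $\Ad$-diagonalizable rays take $q=1$, since parallel $\Ad$-diagonalizable rays are asymptotic (see \S\ref{S:rays}). Then apply the mass distribution principle.

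\begin{remark}
Quasi-unipotent $F_i^+$ must be excluded: by Ratner's theorems their bounded orbits lie in countably many proper submanifolds. For arbitrary countable families of non-quasi-unipotent rays, Theorem \ref{T:measure} still gives the dichotomy of Theorem~\ref{T:main}, except in one situation that we leave open. This is when the number of pairwise non-asymptotic $F_i^+$ parallel to $E_j^+$ has no finite bound independent of $j$. It can occur only if infinitely many $F_i^+$ are not $\Ad$-diagonalizable.
\end{remark}

\subsection{Applications to lattices and geodesics}
Distinct rays in a split torus are never parallel. So part (d) gives the following form of \cite[Theorem 1.2]{KW25}. It removes the regularity assumption and proves thickness, the two points left open in \cite[Remark 1.3]{KW25}.

\begin{corollary}
Let $k\ge3$ and let $F_1$ be any nontrivial one-parameter subgroup of the positive diagonal group $A\subset\SL_k(\RR)$. The points of $\SL_k(\RR)/\SL_k(\ZZ)$ that have a bounded $F_1$-orbit and equidistribute under every ray of $A$ outside $F_1$ form a thick set.
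\end{corollary}

Next let $K\subset G$ be a maximal compact subgroup, with Cartan decomposition $\Lg=\mathfrak k\oplus\mathfrak p$. Distinct unit vectors of $\mathfrak p$ generate non-asymptotic rays, which in general do not commute. Theorem \ref{T:main} therefore gives the following, in any rank.

\begin{corollary}
Let $S,S'$ be disjoint countable sets of unit vectors in $\mathfrak p$. For a thick set of $x\in X$, the geodesic ray $\{K\exp(tY)x:t\ge0\}$ in $K\backslash X$ is bounded for all $Y\in S$ and equidistributed for all $Y\in S'$.
\end{corollary}

The theorem also separates flows that diverge only polynomially. In $\SL_3(\RR)$, let $a_t=\mathrm{diag}(e^t,e^t,e^{-2t})$ and let $u_t$ be the unipotent matrix with $(1,2)$ entry $t$. A thick set of lattices is bounded under $\{a_t\}$ and equidistributed under $\{a_tu_t\}$, and the same holds with the two flows exchanged.

\subsection{The structure of the paper}
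The only substantial input is the spectral gap. Section \ref{S:prelim} collects its consequences and some geometry of rays, with two proofs postponed to Appendix \ref{A}. Section \ref{S:smooth} contains the main estimate. Roughly, it says that for a measure of almost full dimension at every scale, the position of an orbit along one ray has almost full dimension even when its positions along $k$ other rays are known. The loss of dimension does not depend on $k$, and this is what allows infinite families. In Section \ref{S:proof} we construct $\nu$ by a steered random walk and prove Theorem \ref{T:measure} in three steps.

Several ideas are borrowed. Averaging along a nilpotent direction that moves one point and leaves another almost fixed is the method of Bj\"orklund, Einsiedler and Gorodnik \cite{BEG20}. Passing from large dimension to equidistribution by a spectral gap is in the spirit of \cite{V10,LMW,KL23}. Avoiding bad events by keeping a potential small is familiar from potential games \cite{FSU18}. Replacing orbit averages by averages of conditional measures follows Hochman and Shmerkin \cite{HS15}.

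\section{Mixing and the Geometry of Rays}\label{S:prelim}

\subsection{Notation}
Fix a Cartan involution, the associated inner product on $\Lg$, and a maximal abelian subspace $\La\subset\mathfrak p$. Then $\|g\|=\|g^{-1}\|\ge1$. We use the right-invariant metric on $G$, the induced metric on $X$, and the maximum metric on powers of $X$. Thus $\dist(gx,gy)\le\|g\|\dist(x,y)$. Let $B_r\subset G$ be the closed $r$-ball about $1$ and $|B_r|$ its Haar measure, so that $B_rB_{r'}\subset B_{r+r'}$. We scale the inner product so that each $u\in B_4$ equals $e^w$ with $\|w\|\le2\,\dist(u,1)$. Implied constants depend only on $X$ unless we say otherwise.

A $d\times d$ matrix $M$ with bounded spectrum satisfies $\|e^M\|\ll(1+\|M\|)^{d-1}$, as one sees from its Schur form. Also, the logarithm of a unipotent matrix is a polynomial in it. Hence
\begin{equation}\label{E:conj}
\begin{gathered}
\|gug^{-1}\|\ll(1+r\|g\|)^{d-1}\quad(u\in B_r,\ r\le4),\\
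\|v\|^{1/d}\ll\|e^v\|\ll(1+\|v\|)^{d-1}\quad(v\text{ nilpotent}).
\end{gathered}
\end{equation}
By the Cartan decomposition,
\begin{equation}\label{E:top}
\text{for each $g\in G$ there is a nilpotent unit vector $v$ with }\|\Ad(g)v\|=\|g\|.
\end{equation}
Put $\cA_r\Psi(x)=|B_r|^{-1}\int_{B_r}\Psi(ux)\,du$. For $\Psi\ge0$, $r\le1$ and $u\in B_r$, inclusion of balls gives
\begin{equation}\label{E:shift}
\cA_r\Psi(x)\ll\cA_{2r}(\Psi\circ u)(x),\qquad \cA_r\Psi(x)\ll\cA_{2r}\Psi(ux).
\end{equation}
We write $\|\phi\|_\Lip$ for the sum of the supremum norm and the Lipschitz constant, $\Cov$ for covariance with respect to $m$, and $t_+=\max(t,0)$.

\subsection{Consequences of the spectral gap}
We use the following known facts. The representation $L^2_0(X)$ has a strong spectral gap: no simple factor of $G$ has almost invariant vectors \cite[p.~285]{KS09}. The same is then true for every connected subgroup locally isomorphic to $\SL_2(\RR)$. For a representation with strong spectral gap of a connected semisimple group with finite center, matrix coefficients of smooth vectors are bounded by a fixed negative power of $\|g\|$ times Sobolev norms. See \cite{KSp94}, \cite[\S2.4]{KM96} and the summary in \cite[\S1.1]{BEG20}. Convolution with a bump function extends this bound to Lipschitz vectors, with a smaller exponent.

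\begin{lemma}\label{L:mix}
There is $c\in(0,1/2]$ with the following properties.
\begin{enumerate}
\item[\rm(i)] If $\|\phi\|_\Lip,\|\phi'\|_\Lip\le1$, then $|\Cov(\phi\circ g,\phi')|\ll\|g\|^{-c}$ for $g\in G$, and $|\Cov(\phi\circ e^v,\phi')|\ll\|v\|^{-c}$ for nilpotent $v\neq0$.
\item[\rm(ii)] Let $(v_+,v_0,v_-)$ be an $\mathfrak{sl}_2$-triple spanning $\mathfrak s\subset\Lg$. Suppose that $|\phi|\le1$ and $|\phi(e^vx)-\phi(x)|\le\|v\|$ for all $v\in\mathfrak s$ and $x\in X$, and likewise for $\phi'$. Then $|\Cov(\phi\circ e^{tv_+},\phi')|\ll|t|^{-c}$, with a constant depending on the triple.
\item[\rm(iii)] Let $r\le1$, and let $\lambda$ be a measure on $B_r$ with density at most $\Delta/|B_r|$. If $\int\phi\,dm=0$, then for all $g\in G$,
$$\int\Big|\int\phi(gux)\,d\lambda(u)\Big|\,dm(x)\ll\Delta\,(r\|g\|)^{-c}\|\phi\|_\Lip.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the facts above and \eqref{E:conj}. One exponent serves all triples because they form finitely many conjugacy classes \cite[Ch.~9]{CM93}.

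For (iii), assume $\|\phi\|_\Lip\le1$ and $T:=r\|g\|\ge1$. By (i), the square of the left side is $\ll\Delta^2$ times the average of $\|guu'^{-1}g^{-1}\|^{-c}$ over $u,u'\in B_r$. Take $v$ from \eqref{E:top} and put $v'=r\Ad(g)v$, so that $\|v'\|=T$. As in \eqref{E:shift}, we may replace $u$ by $e^{trv}u$ with $u\in B_{2r}$ and average over $t\in[0,1]$. So it suffices to bound $\int_0^1\|e^{tv'}h\|^{-c}dt$ uniformly in $h\in G$. If $\|e^{tv'}h\|\le T^{1/(4d)}$ for two values $t,t'$, then $\|e^{(t-t')v'}\|\le T^{1/(2d)}$, and \eqref{E:conj} gives $|t-t'|\ll T^{-1/2}$. Hence the integral is $\ll T^{-c/(4d)}$. Now decrease $c$.
\end{proof}

The next two lemmas are proved in Appendix \ref{A}.

\begin{lemma}\label{L:net}
There is $C_1\ge1$ such that for all small $\rho>0$ there is a finite set $P\subset X$ with $\#P\le\rho^{-C_1}$ for which $\omega:=\min\big(1,\dist(\cdot,P)\big)$ satisfies $\int\omega\,dm\le\rho^2$.
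\end{lemma}

From now on we fix
$$\alpha=4(C_1+1)/c,\qquad\beta=\alpha d+C_1+1.$$
The following is a version of \cite[Theorem 1.1]{BEG20} for Lipschitz functions.

\begin{lemma}\label{L:multi}
Suppose that $g_1,\dots,g_l\in G$ satisfy $\|g_ig_j^{-1}\|\ge D\geq 1$ for $i\ne j$. Then for every Lipschitz function $\psi$ on $X^l$,
$$\Big|\int\psi(g_1x,\dots,g_lx)\,dm(x)-\int\psi\,dm^{\otimes l}\Big|\ll_lD^{-\beta^{1-l}}\|\psi\|_\Lip.$$
\end{lemma}

\subsection{Pairs of rays}\label{S:rays}
In this subsection constants may depend on the rays and on the number $b$ below. A non-quasi-unipotent ray $F^+=\{g_t=\exp(tY)\}$ can be reparametrized so that the largest real part of an eigenvalue of $\ad\,Y$ is $1$. We then call it \textsl{normalized}. The smallest real part is then $-1$. Let $V(F^+)\subset\Lg$ be the sum of the generalized eigenspaces with real part $-1$, and $W(F^+)$ the sum of those with real part less than $1$.

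The elliptic part of $Y$ changes $g_t$ by a bounded commuting factor. Without it, the entries of $\Ad(g_t)$ are real combinations of functions $t^je^{\mu t}$ with $j<d$. So two normalized rays $\{g_t\}$, $\{h_t\}$ satisfy, for $t\ge1$,
\begin{equation}\label{E:growth}
\|g_t\|\asymp t^je^t\quad(0\le j<d),\qquad\|h_tg_t^{-1}\|\asymp t^{j'}e^{\mu t}\quad(0\le j'<2d,\ \mu\ge0),
\end{equation}
with integers $j,j'$. They are parallel exactly when $\mu=0$, and asymptotic exactly when $\mu=j'=0$. If both are $\Ad$-diagonalizable, then $j'=0$. In the same way, a quasi-unipotent ray has $\|g_t\|\asymp t^j$ with $1\le j<d$.

Given $b\ge8$ and a normalized ray, let $t_n$ be the least $t\geq0$ with $\|g_t\|=b^n$, and write $g[n]=g_{t_n}$. By \eqref{E:growth}, $t_n=n\log b-j\log n+O(1)$. In particular the gaps $t_{n+1}-t_n$ are bounded.

\begin{lemma}\label{L:rays}
Let $E^+=\{h_t\}$ and $F^+=\{g_t\}$ be normalized. There is $\varsigma>0$ such that for all large $n$:
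\begin{enumerate}
\item[\rm(i)] $\Ad(g[n])$ has norm at most $n^{2d}b^{-n}$ on $V(F^+)$, and at most $e^{-\varsigma n}b^n$ on $W(F^+)$.
\item[\rm(ii)] If the rays are not parallel, then $\|h[n]g[n]^{-1}\|\ge e^{\varsigma n}$.
\item[\rm(iii)] If they are parallel but not asymptotic, then $V(E^+)=V(F^+)$ and
$$n^{1/4}\le\|h[n]g[n]^{-1}\|\le n^{5d}.$$
\end{enumerate}
Moreover:
\begin{enumerate}
\item[\rm(iv)] There is an $\mathfrak{sl}_2$-triple $(v_+,v_0,v_-)$ with $\|v_+\|=1$ and $v_-\in V(E^+)$. If $V(E^+)\not\subset V(F^+)$, it can be chosen with $v_+\in W(F^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h[n]=h_s$ and $g[n]=g_t$. Then $|s-t|\le d\log n+O(1)$ and $\|g_{t-s}\|\ll e^{2|t-s|}\ll n^{2d}$. With the Jordan form and \eqref{E:growth}, this gives (i), (ii) and the upper bound in (iii).

The space $V(F^+)$ consists of those $v$ for which $e^\tau\|\Ad(g_\tau)v\|$ grows at most polynomially in $\tau$. So parallel rays share this space $V$. On it $\Ad(h_sg_t^{-1})$ has determinant $e^{(t-s)\dim V}$. Putting $R=\|h_sg_t^{-1}\|$, we get $e^{|t-s|}\le R$. Therefore $n\ll\|h_sg_s^{-1}\|\le R\|g_{t-s}\|\ll R^3$, which completes (iii).

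For (iv), only the hyperbolic parts of the generators matter. Write them as $\Ad(a)H$ and $\Ad(a')H'$, with $H,H'$ in the closed positive chamber of $\La$. The spaces $V$ and $W$ attached to $H$ and to $H'$ are invariant under the minimal parabolic subgroup $P^-$ of the negative roots. By the Bruhat decomposition, $a^{-1}a'=pwp'$ with $p,p'\in P^-$ and $w$ normalizing $\La$. After applying $\Ad(ap)^{-1}$, we may thus assume that the generators are $H$ and $H''=\Ad(w)H'$, both in $\La$. Choose a restricted root $\chi$ with $\chi(H)=1$. If $V(E^+)\not\subset V(F^+)$, we can also require $\chi(H'')<1$. Now take a triple with $v_\pm\in\Lg_{\pm\chi}$ \cite[Proposition 6.52]{Kn02}, conjugate it back and rescale.
\end{proof}

Part (d) of Theorem \ref{T:measure} needs some uniformity. Given normalized rays $F_1^+,\dots,F_k^+$, a \textsl{pencil} is a family of normalized rays $\{e^{tY}\}$, with $Y$ ranging over a compact subset of a conjugate of $\La$, which all have the same space $V$ and are parallel to none of $F_1^+,\dots,F_k^+$. On a pencil $\|e^{tY}\|\asymp e^t$ uniformly, so the bound on $V$ in (i) is uniform. So is (ii) with $F^+=F_i^+$, by compactness and the inequality $\|e^{tY'}g_t^{-1}\|\ge\|e^{tY}g_t^{-1}\|/\|e^{t(Y-Y')}\|$.

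\section{Smoothing Arguments: An Estimate Uniform in the Number of Rays}\label{S:smooth}

\subsection{Spread measures}
For a probability measure $\nu$ on $X$, define $\nu_r$ by $\int\Psi\,d\nu_r=\int\cA_r\Psi\,d\nu$. We say that $\nu$ is \textsl{$(\eps,C_0)$-spread below} $R_0\le1$ if
$$\nu_r\le C_0(R/r)^\eps\,\nu_R\qquad\text{whenever }0<r\le R\le R_0.$$
If $\nu$ has compact support, then $\nu_1$ has bounded density. If it is also spread below $1$, we get
\begin{equation}\label{E:dens}
\nu_r\le C_\nu\,r^{-\eps}\,m\qquad(0<r\le1).
\end{equation}

Let $\bg=(g_i)_{i\in I}$ be a finite tuple in $G$ with $\|g_i\|=Q$ for all $i$. For $J\subset I$ write $\bg_Jx=(g_ix)_{i\in J}$. Let $G$ act on each $X^J$ by $u\star\by=(g_iug_i^{-1}y_i)_i$, so that $u\star\bg_Jx=\bg_Jux$. For $\varnothing\ne J\subset I$ and $\Theta\ge1$, let $\cL(I,J,\rho,\Theta)$ be the set of functions $\psi:X^I\to[0,1]$ such that
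\begin{gather*}
|\psi(\by)-\psi(\by')|\le\dist(\by_J,\by'_J)+\Theta\,\dist(\by_{I\setminus J},\by'_{I\setminus J}),\\
\int\psi(\bg_Jx,\by)\,dm(x)\le\rho\quad\text{for every }\by\in X^{I\setminus J}.
\end{gather*}
We call the last integrals the \textsl{$J$-means} of $\psi$, and we omit $\Theta$ when it equals $1$. Put
$$\nu[\psi]=\int\psi(\bg_Ix)\,d\nu_{1/Q}(x).$$
The same notation is used for subsets of $I$.

A vector $w\in\Lg$ is \textsl{$\Lambda$-mixing for $J$} if $\|w\|\le1/Q$ and, for all Lipschitz $\phi,\phi'$ on $X^J$ and all $t\neq0$,
$$\big|\Cov\big(\phi(\bg_Je^{tw}\,\cdot\,),\phi'(\bg_J\,\cdot\,)\big)\big|\le\Lambda|t|^{-c}\|\phi\|_\Lip\|\phi'\|_\Lip.$$
By \eqref{E:top} and Lemma \ref{L:mix}(i), every singleton $J$ has a $\Lambda_0$-mixing vector, where $\Lambda_0$ depends only on $X$.

The next lemma trades a function for one with much smaller means. In case (b) it also removes a variable, without changing the exponents.

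\begin{lemma}\label{L:step}
Let $0<\kappa\le1/\beta$, $0<\eps\le\kappa/(4\beta)$ and $C_0\ge1$. There is $\rho_0>0$, depending only on $X,\kappa,C_0$, with the following property. Let $w$ be $\Lambda$-mixing for $J$, and let $\rho\le\min(\rho_0,1/\Lambda)$ satisfy $\rho^{-\beta}\le Q$.
\begin{enumerate}
\item[\rm(a)] For each $\psi\in\cL(I,J,\rho,\Theta)$ there is $\psi'\in\cL(I,J,\rho^\beta,\Theta)$ such that
\begin{equation}\label{E:step}
\frac{\nu[\psi]}{\rho^{1-\kappa}}\le\rho^{\kappa/2}\Big(1+\frac{\nu[\psi']}{\rho^{\beta(1-\kappa)}}\Big)
\end{equation}
for every $\nu$ that is $(\eps,C_0)$-spread below $\rho^{-\beta}/Q$.
\item[\rm(b)] Suppose that $\|\Ad(g_i)w\|\le\rho^\beta$ for some $i\in I\setminus J$. For each $\psi\in\cL(I,J,\rho)$ there are $\psi'\in\cL(I\setminus\{i\},J,\rho^\beta)$ and $\omega\in\cL(\{i\},\{i\},\rho^2)$ such that, for the same measures, \eqref{E:step} holds with $\nu[\psi]-\nu[\omega]$ in place of $\nu[\psi]$.
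\end{enumerate}
\end{lemma}

\begin{proof}
Put $T=\rho^{-\alpha}$ and $R=T/Q$. Then $R\le1/8$ if $\rho_0$ is small. In case (a) let $\tilde\psi=\psi$ and
$$\psi_1(\by)=\Big(\frac1T\int_0^T\psi(e^{tw}\star\by)\,dt-\rho\Big)_+.$$
In case (b) take $P$ and $\omega$ from Lemma \ref{L:net}, write $\by=(\by',y_i)$, and let
$$\tilde\psi(\by)=\big(\psi(\by)-\omega(y_i)\big)_+,\qquad\psi_1(\by')=\max_{p\in P}\Big(\frac1T\int_0^T\psi(e^{tw}\star\by',p)\,dt-\rho\Big)_+.$$
Here $\tilde\psi$ is $2$-Lipschitz in $y_i$, and $\tilde\psi(\by',y_i)\le\psi(\by',p)$ for the point $p\in P$ nearest to $y_i$. Also $e^{tw}$ moves the $i$-th coordinate by at most $T\rho^\beta\le\rho$ for $0\le t\le T$. So in both cases, with $\tilde\Psi(x)=\tilde\psi(\bg x)$ and $\Psi_1(x)=\psi_1(\bg x)$,
\begin{equation}\label{E:avg}
\frac1T\int_0^T\tilde\Psi(e^{tw}x)\,dt\le3\rho+\Psi_1(x).
\end{equation}

To bound the $J$-means of $\psi_1$, fix the coordinates outside $J$, and in case (b) fix $p$. The integrand at time $t$ is then $\phi_t(\bg_Je^{tw}x)$, where $\|\phi_t\|_\Lip\le2$, and its mean over $x$ is at most $\rho$. Since $w$ is $\Lambda$-mixing, the average over $t$ has variance $\ll\Lambda T^{-c}$. Summing over $p$, we find that the $J$-means of $\psi_1$ are
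$$\ll\rho^{-C_1}\Lambda^{1/2}T^{-c/2}\le\rho^{C_1+3/2}.$$
Define
$$\psi'(\by)=\frac{T^{-d}}{|B_{4R}|}\int_{B_{4R}}\psi_1(u\star\by)\,du.$$
As $m$ is invariant, the $J$-means of $\psi'$ are at most $T^{-d}\rho^{C_1+1}=\rho^\beta$. By \eqref{E:conj}, the action of $e^{tw}u\in B_{5R}$ stretches each coordinate by a factor $\ll T^{d-1}$. Hence $\psi'$ lies in the stated class when $\rho_0$ is small.

Finally, the spread property, \eqref{E:shift} and \eqref{E:avg} give
\begin{align*}
\nu[\tilde\psi]&\le C_0T^\eps\int\cA_R\tilde\Psi\,d\nu\ll C_0T^\eps\Big(\rho+\int\cA_{2R}\Psi_1\,d\nu\Big)\\
&\ll C_0T^\eps\Big(\rho+\int\cA_{4R}\Psi_1\,d\nu_{1/Q}\Big)=C_0T^\eps\big(\rho+T^d\nu[\psi']\big).
\end{align*}
We have $T^\eps\le\rho^{-\kappa/4}$. Also $T^d=\rho^{C_1+1-\beta}\le\rho^{1-\beta(1-\kappa)}$, because $\beta\kappa\le1\le C_1$. This proves \eqref{E:step} for $\tilde\psi$. In case (b) it remains to note that $\psi\le\tilde\psi+\omega$.
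\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{P:key}
Let $q\in\NN$ and $0<\kappa\le1/\beta$. There are $\sigma>0$ and $\eps_0\in(0,\kappa/(4\beta)]$, depending only on $X,q,\kappa$, such that the following holds.

Let $\nu$ be compactly supported and $(\eps_0,C_0)$-spread below $1$ for some $C_0$. Let $F_i^+=\{g^i_t\}$, $i\in I=\{0,\dots,k\}$, be pairwise non-asymptotic normalized rays, with at most $q$ of $F_1^+,\dots,F_k^+$ parallel to $F_0^+$. Put $\rho_n=\exp(-n^{1/4})$ if none of them is, and $\rho_n=n^{-\sigma}$ otherwise. Let $b\geq8$ and $\Theta\ge1$. Then for all large $n$, with $Q=b^n$ and $g_i=g^i[n]$,
$$\nu[\psi]\le\rho^{1-\kappa}\qquad\text{for all }\rho\in[\rho_n^\beta,\rho_n]\text{ and }\psi\in\cL(I,\{0\},\rho,\Theta).$$
The threshold for $n$ is uniform as $F_0^+$ ranges over a pencil.
\end{proposition}

\begin{proof}
Put $\sigma=\beta^{-q-1}/5$, $\kappa'=\kappa/(2+5d/\sigma)$ and $\eps_0=\kappa'/(4\beta)$. We apply Lemma \ref{L:step} with $\kappa'$, and $n$ is large throughout. Let
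$$J=\{i\in I:V(F_0^+)\subset V(F_i^+)\},\qquad J_0=\{i\in I:F_i^+\text{ is parallel to }F_0^+\}.$$
Then $0\in J_0\subset J$ by Lemma \ref{L:rays}(iii). The rays in $J$ will be handled together by one copy of $\mathfrak{sl}_2$, and the others will be removed one at a time.

\smallskip
\textsl{Claim 1. If $(v_+,v_0,v_-)$ is a fixed triple with $\|v_+\|=1$ and $v_-\in V(F_0^+)$, then $w=v_+/Q$ is $n^{5d}$-mixing for $J$.}

Let $a=\exp(-\frac12(\log Q)v_0)$, so that $\Ad(a)v_\pm=Q^{\mp1}v_\pm$. For $i\in J$ we have $\|\Ad(g_ia)v_+\|\le1$, and $\|\Ad(g_ia)v_-\|\ll n^{2d}$ by Lemma \ref{L:rays}(i). Taking the bracket gives $\|\Ad(g_ia)v_0\|\ll n^{2d}$. Here constants depend on the triple. So for Lipschitz $\phi$ on $X^J$, the function $\Phi(x)=\phi(\bg_Jax)$ satisfies the hypothesis of Lemma \ref{L:mix}(ii) after division by $O(n^{2d}\|\phi\|_\Lip)$. Since $\phi(\bg_Je^{tw}ax)=\Phi(e^{tv_+}x)$, the claim follows.

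\smallskip
\textsl{Claim 2. Let $J'$ be $J$ or a singleton. Then $\nu[\psi]\le\rho^{1-\kappa'}$ for all $0<\rho\le n^{-5d}$ and $\psi\in\cL(J',J',\rho)$.}

If $\rho^{-\beta}>Q$, then \eqref{E:dens} gives $\nu[\psi]\le C_\nu Q^{\eps_0}\rho\le\rho^{1-\kappa'}$. Otherwise Lemma \ref{L:step}(a) applies, by Claim 1 and Lemma \ref{L:rays}(iv). It shows that the assertion for $\rho^\beta$ implies the assertion for $\rho$. After finitely many such reductions we reach the first case.

\smallskip
\textsl{Claim 3. Let $J\subset I'\subset I$ and $l=\#(I\setminus I')$. Then $\nu[\psi]\le\rho^{1-\kappa'}$ whenever $\exp(-\beta^l\sqrt n)\le\rho\le n^{-5d}$ and $\psi\in\cL(I',J,\rho)$.}

We induct on $\#I'$, starting from Claim 2. Let $i\in I'\setminus J$. Lemma \ref{L:rays}(iv) provides a triple as in Claim 1 with $v_+\in W(F_i^+)$. By Lemma \ref{L:rays}(i), the vector $w=v_+/Q$ satisfies $\|\Ad(g_i)w\|\le e^{-\varsigma n}\le\rho^\beta$. Also $\rho^{-\beta}\le Q$. Apply Lemma \ref{L:step}(b), and bound $\nu[\psi']$ by the induction hypothesis and $\nu[\omega]$ by Claim 2. This gives
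$$\nu[\psi]\le2\rho^{1-\kappa'/2}+\rho^{2(1-\kappa')}\le\rho^{1-\kappa'}.$$

\smallskip
\textsl{Claim 4. If $e^{-\sqrt n}\le\rho\le n^{-5d}$ and $\psi\in\cL(I,J_0,\rho)$, then $\nu[\psi]\le2\rho^{1-\kappa'}$.}

Split $J$ into classes of parallel rays, one of which is $J_0$, and choose representatives $i_1,\dots,i_l$. Fix $\by\in X^{I\setminus J}$. For $i$ in the class of $i_j$, write $g_ix=(g_ig_{i_j}^{-1})g_{i_j}x$. This turns $\psi(\bg_Jx,\by)$ into $\hat\psi(g_{i_1}x,\dots,g_{i_l}x)$, with $\|\hat\psi\|_\Lip\ll n^{5d}$ by Lemma \ref{L:rays}(iii). Integrating first over the variable of the class $J_0$ shows that $\int\hat\psi\,dm^{\otimes l}\le\rho$. By Lemmas \ref{L:rays}(ii) and \ref{L:multi}, the $J$-means of $\psi$ exceed $\rho$ by at most an exponentially small amount, so they are at most $2\rho$. Thus $\psi/2\in\cL(I,J,\rho)$, and Claim 3 applies.

\smallskip
Now let $\rho$ and $\psi$ be as in the proposition. If $J_0=\{0\}$, Claim 4 applied to $\psi/\Theta$ gives $\nu[\psi]\le2\Theta\rho^{1-\kappa'}\le\rho^{1-\kappa}$.

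Otherwise $\#J_0\le q+1$. By Lemmas \ref{L:rays}(iii) and \ref{L:multi}, the $J_0$-means of $\psi$ are at most $\rho+O_q(\Theta n^{-\beta^{-q}/4})$. This is at most $2\rho$, since $\rho\ge n^{-\beta^{-q}/5}$. Hence $n^{-5d}\psi/(2\Theta)\in\cL(I,J_0,n^{-5d}\rho)$. Using Claim 4 and $n\le\rho^{-1/\sigma}$, we get
$$\nu[\psi]\le4\Theta n^{5d\kappa'}\rho^{1-\kappa'}\le4\Theta\rho^{1-\kappa+\kappa'}\le\rho^{1-\kappa}.$$

On a pencil the sets $J$ and $J_0=\{0\}$ are constant, and the same triples serve all members. The remaining estimates involving $F_0^+$ are uniform, as noted at the end of \S\ref{S:rays}.
\end{proof}

\section{Random Walk Arguments: Proof of Theorem \ref{T:measure}}\label{S:proof}

Normalize the rays $F_i^+=\{g^i_t\}$. Put $\kappa=1/(2\beta)$, so that $\kappa\le c/(16d)$, and take $\sigma,\eps_0$ from Proposition \ref{P:key}. We may assume $\eps\le\eps_0$.

\subsection{Step 1: Constructing the measure}
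We first attach to each ray a family of potentials. The potential $\Phi_n^l$ measures, at scale $b^{-n}$, the danger of leaving a compact set $l$ steps later.

\begin{lemma}\label{L:pot}
Let $b$ be large enough in terms of $X$, and in particular $b^{c^2/(6d)}\ge32$. For every normalized ray $\{g_t\}$ and $\eta\in(0,1)$ there is a compact set $C\subset X$ such that the functions
$$\Phi_n^0(x)=\min\big(1,\dist(g[n]x,C)\big),\qquad\Phi_n^l=\big(8\cA_{b^{-n}}\Phi_{n+1}^{l-1}-2^{-l}\eta\big)_+\quad(l\ge1)$$
satisfy $\int\Phi_n^l\,dm\le2^{-l}\eta$ for all $n\ge1$ and $l\ge0$. Moreover,
\begin{equation}\label{E:lip}
|\Phi_n^l(x)-\Phi_n^l(x')|\ll8^lb^{dl}\,\dist\big(g[n+l]x,\,g[n+l]x'\big).
\end{equation}
\end{lemma}

\begin{proof}
Unwinding the recursion bounds the left side of \eqref{E:lip} by
$$8^l\sup\big\{|\Phi^0_{n+l}(ux)-\Phi^0_{n+l}(ux')|:u\in B_{2b^{-n}}\big\}.$$
So \eqref{E:lip} follows from \eqref{E:conj}. Clearly also $\Phi_n^l\le8^l$.

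Choose $l_0\ge1$ with $2^{-l_0}b^{c/3}\le\eta$. We show by induction on $l$ that
$$\int\Phi_n^l\,dm\le\min(2^{-l}\eta,\,b^{-cl/3})\quad\text{for all }n.$$
The integral is at most $8^lm(X\setminus C)$, so a large $C$ takes care of all $l<l_0$.

Let $l\ge l_0$, $l'=\lfloor cl/(2d)\rfloor$ and $\Phi=\Phi^{l'}_{n+l-l'}$. Then
$$\Phi_n^l(x)\le\Big(8^l\int\Phi(ux)\,d\lambda(u)-2^{-l}\eta\Big)_+,$$
where $\lambda$ is a convolution of the uniform probability measures on the balls $B_{b^{-j}}$, $n\le j<n+l-l'$. It lives on $B_{2b^{-n}}$ and has density at most $1/|B_{b^{-n}}|$. By induction,
$$8^l\int\Phi\,dm\le8^lb^{c/3}b^{-c^2l/(6d)}\le4^{-l}b^{c/3}\le2^{-l}\eta.$$
Write $\Phi-\int\Phi\,dm=\phi\circ g[n+l]$, so that $\|\phi\|_\Lip\ll8^lb^{cl/2}$ by \eqref{E:lip}. Lemma \ref{L:mix}(iii) now gives $\int\Phi_n^l\,dm\ll64^lb^{-cl/2}$. For large $b$ the integral is therefore at most $b^{-cl/3}$, and $b^{-cl/3}\le32^{-l}\le2^{-l}\eta$.
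\end{proof}

Fix $b$ as in the lemma, so large that $b^\eps\ge2$ and $B_{2/b}\Omega'\subset\Omega$ for some nonempty open set $\Omega'$. Apply the lemma to $F_i^+$ with $\eta_i=2^{-i-2}m(\Omega')$, obtaining $C_i$ and $\Phi_n^{i,l}$. Put $\Phi_n=\sum_{i,l}\Phi_n^{i,l}$. By definition,
\begin{equation}\label{E:drift}
8\cA_{b^{-n}}\Phi_{n+1}^{i,l}\le\Phi_n^{i,l+1}+2^{-l-1}\eta_i.
\end{equation}
Summing gives $8\cA_{b^{-n}}\Phi_{n+1}\le\Phi_n+1$. Hence
$$\Phi_n(x)<1\quad\Longrightarrow\quad\cA_{b^{-n}}(1-\Phi_{n+1})_+(x)\ge3/4.$$

Since $\int\Phi_1\,dm<m(\Omega')$, there is $x_1\in\Omega'$ with $\Phi_1(x_1)<1$. Define a Markov chain by $x_{n+1}=u_nx_n$, where $u_n\in B_{b^{-n}}$ has density
\begin{equation}\label{E:chain}
p_n(u)=\frac{\big(1-\Phi_{n+1}(ux_n)\big)_+}{\cA_{b^{-n}}(1-\Phi_{n+1})_+(x_n)}\le\frac43
\end{equation}
with respect to the uniform probability measure. Almost surely $\Phi_n(x_n)<1$ for all $n$, so the chain is well defined. It converges to a point $x_\infty$, and $x_\infty\in B_{2b^{-n}}x_n$ for every $n$. Let $\nu$ be the law of $x_\infty$, and let $\cF_n=\sigma(u_j:j<n)$.

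The support of $\nu$ is a compact subset of $\Omega$. Since $\Phi_n^{i,0}(x_n)<1$, the point $g^i[n]x_\infty$ is within distance $3$ of $C_i$. The gaps $t_{n+1}-t_n$ are bounded, so part (b) of Theorem \ref{T:measure} follows.

\begin{lemma}\label{L:spread}
There is $C_0=C_0(X,b)$ such that for every $n_0\ge1$ the conditional law $\nu^{n_0}$ of $x_\infty$ given $\cF_{n_0}$ is $(\eps,C_0)$-spread below $b^{1-n_0}$. In particular $\nu=\nu^1$ is spread below $1$.
\end{lemma}

\begin{proof}
Let $r\le R\le b^{1-n_0}$ and $\Psi\ge0$. We may assume $r\le R/4$. Let $n$ be minimal with $8b^{-n}\le R$, so that $n\ge n_0$. Let $n'>n$ be minimal with $2b^{-n'}\le r$. Then $2^{n'-n}\le2(R/r)^\eps$, and $\cA_r\Psi(x_\infty)\ll\cA_{2r}\Psi(x_{n'})$ by \eqref{E:shift}. Using \eqref{E:chain} to compare the steps with independent uniform ones, we get
$$\EE\big[\cA_{2r}\Psi(x_{n'})\mid\cF_n\big]\le\frac{2^{n'-n}}{|B_{b^{-n}}|}\int_{B_{2r+2b^{-n}}}\Psi(ux_n)\,du\ll b^d(R/r)^\eps\cA_R\Psi(x_\infty),$$
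because $2r+4b^{-n}\le R$. Now take conditional expectations given $\cF_{n_0}$.
\end{proof}

Part (a) follows, since $\nu(B_rx)\le\nu_r(B_{2r}x)\ll C_\nu r^{d-\eps}$ by \eqref{E:dens}.

\subsection{Step 2: Conditional expectations along another ray}
Write $n^*=n-\lceil n^{1/3}\rceil$. If the sequence of rays is finite, indices $i\le k$ run only over those that exist.

\begin{proposition}\label{P:cond}
For every $\delta>0$ there is $k$ with the following property. Let $E^+=\{h_t\}$ be a normalized ray that is asymptotic to none of $F_1^+,\dots,F_k^+$ and parallel to at most $q$ of them. Define $\rho_n$ as in Proposition \ref{P:key} with $F_0^+=E^+$. Then for all large $n$ and all $\phi$ with $\int\phi\,dm=0$ and $\|\phi\|_\Lip\le1$,
$$\PP\Big(\big|\EE[\phi(h[n]x_\infty)\mid\cF_{n^*}]\big|>\delta\Big)\le\rho_n^{\kappa/(2\beta)}.$$
The threshold for $n$ is uniform as $E^+$ ranges over a pencil.
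\end{proposition}

\begin{proof}
We choose a large integer $L$ and then $k$, both independently of $E^+$, and let $n$ be large. Put $I=\{0,\dots,k\}$, $Q=b^n$, $g_0=h[n]$ and $g_i=g^i[n]$.

We first show that the steps $n-L,\dots,n+L-1$ are governed, up to a small error, by the points $g_ix_{n-L}$ with $1\le i\le k$. Let $\tau_j$ be the sum of the $\Phi_j^{i,l}$ with $\max(i,l)>k$. By \eqref{E:drift}, $8\cA_{b^{-j}}\tau_{j+1}\le\tau_j+2^{1-k}$. Together with \eqref{E:chain} and $\tau_j(x_j)<1$, this gives
\begin{equation}\label{E:tail}
\EE[\tau_j(x_j)\mid\cF_{n^*}]\le6^{n^*-j}+2^{1-k}\qquad(j\ge n^*).
\end{equation}
For $\by\in X^k$ and $u\in G$ put
$$f_j(u,\by)=\Big(1-\sum_{i,l\le k}\Phi_{j+1}^{i,l}(ug_i^{-1}y_i)\Big)_+.$$
On the product of the balls $B_{b^{-j}}$, $n-L\le j<n+L$, write $U_j=u_{j-1}\cdots u_{n-L}$, with $U_{n-L}=1$. Consider the measure whose density with respect to the uniform probability measure is $\prod_jp_j'$, where
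$$p_j'=\frac{f_j(u_jU_j,\by)}{\max\big\{3/4,\ |B_{b^{-j}}|^{-1}\int_{B_{b^{-j}}}f_j(uU_j,\by)\,du\big\}}.$$
Let $\lambda_\by$ be its image under $U_{n+L}$. It has mass at most $1$, lives on $B_{2b^{L-n}}$, and has density at most $4^L/|B_{b^{L-n}}|$. The map $\by\mapsto\lambda_\by$ is $\Theta$-Lipschitz in total variation for some $\Theta\ge1$ independent of $n$ and $E^+$. This follows from \eqref{E:lip}, because the norms $\|g^i[j+1+l]g_i^{-1}\|$ and $\|g_iug_i^{-1}\|$ that occur are bounded independently of $n$.

Take $\by=(g_ix_{n-L})_{1\le i\le k}$. Along the chain, $p_j'$ is then given by \eqref{E:chain} with $\Phi_{j+1}-\tau_{j+1}$ in place of $\Phi_{j+1}$. So the $L^1$-distance between $p_j$ and $p_j'$ is at most
$$\tfrac83\cA_{b^{-j}}\tau_{j+1}(x_j)\le\tau_j(x_j)+2^{1-k}.$$
Define
$$\theta(y_0,\by)=\Big|\int\phi(g_0ug_0^{-1}y_0)\,d\lambda_\by(u)\Big|.$$
We have $|\phi(g_0x_\infty)-\phi(g_0x_{n+L})|\le2b^{-L}$. Replacing the $p_j$ by the $p_j'$ one at a time, starting from the last, and using \eqref{E:tail}, we obtain
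\begin{equation}\label{E:three}
\big|\EE[\phi(g_0x_\infty)\mid\cF_{n^*}]\big|\le2b^{-L}+2L\big(6^{n^*-n+L}+2^{2-k}\big)+\EE[\theta(\bg_Ix_{n-L})\mid\cF_{n^*}].
\end{equation}

It remains to bound the last term. Put $R=4b^{L+1-n}$ and define $\psi$ on $X^I$ by
$$\psi=\frac{b^{-2dL}}{|B_R|}\int_{B_R}\theta(u\star\,\cdot\,)\,du.$$
For $\Psi\ge0$ and all $u'\in B_{1/Q}$ we have
$$\EE[\Psi(x_{n-L})\mid\cF_{n-L-1}]\le2\cA_{R/4}\Psi(x_{n-L-1})\ll\cA_R\Psi(u'x_\infty).$$
So the last term of \eqref{E:three} is $\ll b^{2dL}\nu^{n^*}[\psi]$. By Lemma \ref{L:mix}(iii), $\int\theta(y_0,\by)\,dm(y_0)\ll4^Lb^{-cL}$ for every $\by$. Together with \eqref{E:conj}, this shows that for large $L$
$$\psi\in\cL(I,\{0\},\rho,\Theta),\qquad\rho=b^{-(2d+c/2)L}.$$
We also take $L$ so large that $\rho\le\min(\rho_0,1/\Lambda_0)$ and $\rho^{\kappa/2}\le1/2$.

Put $\rho^{(j)}=\rho^{\beta^j}$, and let $s\ge1$ be the first index with $\rho^{(s)}\le\rho_n$. Then $\rho^{(s)}\ge\rho_n^\beta$. Starting from $\psi^{(0)}=\psi$, Lemma \ref{L:step}(a) produces non-random functions $\psi^{(j)}\in\cL(I,\{0\},\rho^{(j)},\Theta)$ for $j\le s$. Inequality \eqref{E:step} holds for $\nu^{n^*}$ at each stage, by Lemma \ref{L:spread} and because $\rho_n^{-\beta}b^{-n}\le b^{1-n^*}$. So the random variables $Z_j=(\rho^{(j)})^{\kappa-1}\nu^{n^*}[\psi^{(j)}]$ satisfy
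$$Z_j\le\tfrac12(1+Z_{j+1})\quad(j<s),\qquad Z_{s-1}\le1+\rho_n^{\kappa/(2\beta)}Z_s.$$
Hence $Z_0\le1+\rho_n^{\kappa/(2\beta)}Z_s$. The average of $\nu^{n^*}$ is $\nu$, so $\EE Z_s\le1$ by Proposition \ref{P:key}. By Markov's inequality, $Z_0\le2$ outside an event of probability at most $\rho_n^{\kappa/(2\beta)}$.

When $Z_0\le2$, the last term of \eqref{E:three} is $\ll b^{2dL}\rho^{1-\kappa}\le b^{-cL/4}$. Taking $L$, then $k$, then $n$ large makes the right side of \eqref{E:three} less than $\delta$.
\end{proof}

\subsection{Step 3: Martingale arguments}

\begin{proof}[Proof of Theorem \ref{T:measure}]
Parts (a) and (b) were proved in Step 1. For (c) and (d), by separability of $C_c(X)$, it suffices to show that the time averages of one bounded Lipschitz function $\phi$ with $\int\phi\,dm=0$ tend to $0$. Constants may now depend on all the data.

Suppose first that $E^+=\{h_t\}$ is quasi-unipotent, and put $\Psi_T(x)=|\frac1T\int_0^T\phi(h_tx)\,dt|$. This function has Lipschitz constant $\ll T^{d-1}$, and $\int\Psi_T\,dm\ll T^{-c/2}$ by Lemma \ref{L:mix}(i). Using \eqref{E:dens} with $r=T^{-d}$, and $\eps\le c/(4d)$, we get
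$$\int\Psi_T\,d\nu\ll T^{-1}+T^{d\eps-c/2}\ll T^{-c/4}.$$
So $\Psi_T\to0$ almost surely along $T=j^{8/c}$, $j\in\NN$. Consecutive terms of this sequence have ratio tending to $1$, so $\Psi_T\to0$ as $T\to\infty$.

Now let $E^+$ be normalized and as in (c). Write $h[n]=h_{s_n}$ and
$$\xi_n=\int_{s_n}^{s_{n+1}}\phi(h_tx_\infty)\,dt=\phi_n(h[n]x_\infty),\qquad\zeta_n=\EE[\xi_n\mid\cF_{n^*}].$$
The functions $\phi_n$ have mean zero, and after scaling $\phi$ we have $\|\phi_n\|_\Lip\le1$ for all $n$. We must show that $\sum_{n\le N}\xi_n=o(N)$ almost surely. Fix $\delta>0$ and take $k$ from Proposition \ref{P:cond}.

The differences $\EE[\xi_n\mid\cF_{j+1}]-\EE[\xi_n\mid\cF_j]$ are bounded by $\min(2,4b^{n-j})$, and their sum over $j\ge n^*$ is $\xi_n-\zeta_n$. Grouping by $j$ expresses $\sum_{n\le N}(\xi_n-\zeta_n)$ as a sum of martingale differences. The $j$-th one is $O(N^{1/3})$ for $j\le N$ and $O(b^{N-j})$ for $j>N$. By Azuma's inequality there is $c'>0$ with
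\begin{equation}\label{E:azuma}
\PP\Big(\Big|\sum_{n\le N}(\xi_n-\zeta_n)\Big|>\delta N\Big)\le2\exp(-c'\delta^2N^{1/3}).
\end{equation}
By Proposition \ref{P:cond}, $\sum_nn^{-1}\PP(|\zeta_n|>\delta)<\infty$. By Kronecker's lemma the set $\{n:|\zeta_n|>\delta\}$ almost surely has density zero. With \eqref{E:azuma} and the Borel--Cantelli lemma, this gives $\limsup_NN^{-1}|\sum_{n\le N}\xi_n|\le2\delta$ almost surely. Letting $\delta\to0$ proves (c).

For (d), the normalized $Y\in\mathrm{Lie}(A)$ form the boundary of a polytope, and $V$ is constant on each of its open faces. One scaling of $\phi$ works for all these $Y$. Fix $\delta$ and $k$ as before. At most $k$ of these rays are parallel to one of $F_1^+,\dots,F_k^+$, so the others form a countable union of pencils.

On a pencil, $\rho_n=\exp(-n^{1/4})$. By \eqref{E:azuma} and Proposition \ref{P:cond} for $\sqrt N\le n\le N$, the probability that $|\sum_{n\le N}\xi_n|>3\delta N$ decays faster than any power of $N$, uniformly on the pencil. Changing $Y$ by at most $N^{-2}$ changes this sum by $O(1)$, and the pencil has an $N^{-2}$-net of size $O(N^{2d})$. By the Borel--Cantelli lemma, almost surely $\limsup_NN^{-1}|\sum_{n\le N}\xi_n|\le3\delta$ for all rays of the pencil at once. Intersecting over the countably many pencils and over a sequence $\delta\to0$ proves (d).
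\end{proof}

\appendix
\section{Proofs of Lemmas \ref{L:net} and \ref{L:multi}}\label{A}

\begin{proof}[Proof of Lemma \ref{L:net}]
Fix $o\in X$ and a unit vector $H\in\La$. For $R\ge1$ let
$$\phi=\big(1-\dist(\cdot,o)\big)_+,\qquad\phi_R=\min\big(1,\dist(\cdot,B_{R+1}o)\big).$$
Since $e^{RH}\in B_R$, the product $(\phi_R\circ e^{RH})\,\phi$ vanishes. By Lemma \ref{L:mix}(i),
$$m(X\setminus B_{R+2}o)\le\int\phi_R\,dm\ll\|e^{RH}\|^{-c},$$
which decays exponentially in $R$. So it is at most $\rho^2/2$ for some $R\ll\log(1/\rho)$. Balls in $G$ have at most exponential volume growth. Hence a maximal $\rho^2/2$-separated subset $S$ of $B_{R+2}$ has at most $\rho^{-C_1}$ elements for a suitable $C_1$. Take $P=So$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:multi}]
We follow the method of \cite{BEG20} and induct on $l$, the case $l=1$ being trivial. We may assume that $D$ is large. Subtracting $\int\psi\,dm(y_1)$, which is covered by the induction hypothesis, we may also assume that $\psi$ has mean zero in $y_1$ and $\|\psi\|_\Lip\le1$. Here the indices are numbered so that $Q=\|g_1g_l^{-1}\|$ is the largest of the norms $\|g_ig_j^{-1}\|$.

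Take $v$ from \eqref{E:top} for $g_1g_l^{-1}$, and put $w=Q^{-1}\Ad(g_l^{-1})v$ and $w_i=\Ad(g_i)w$. These vectors are nilpotent, with $\|w_i\|\le1=\|w_1\|$ and $\|w_l\|\le1/D$. Let $\rho=D^{-\beta^{1-l}}$ and $T=\rho^{-\alpha}$. With $P$ and $\omega$ from Lemma \ref{L:net}, set
$$\psi_1(y_1,\dots,y_{l-1})=\max_{p\in P}\Big|\frac1T\int_0^T\psi(e^{tw_1}y_1,\dots,e^{tw_{l-1}}y_{l-1},p)\,dt\Big|.$$
Since $m$ is invariant under $e^{tw}$,
$$\Big|\int\psi(g_1x,\dots,g_lx)\,dm\Big|\ll\frac TD+\int\omega\,dm+\int\psi_1(g_1x,\dots,g_{l-1}x)\,dm.$$
By \eqref{E:conj}, $\|\psi_1\|_\Lip\ll T^d$. Lemma \ref{L:mix}(i) in the variable $y_1$ gives $\int\psi_1\,dm^{\otimes(l-1)}\ll\rho^{-C_1}T^{-c/2}\le\rho$. By induction the last integral above is $\ll_l\rho+T^d\rho^\beta\le2\rho$. The other two terms are at most $\rho$.
\end{proof}

\end{document}
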